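\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZB}{Z_{\mathrm{Bethe}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Bounding the Loop Series by Shortest Loops for Attractive Models with Non-Binary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loop calculus writes the ratio of a partition function to its Bethe approximation as a sum over generalized loops.
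This sum has exponentially many terms of both signs, and is hard to estimate at low temperature.
In this paper, the ratio is bounded for attractive models on finite ordered alphabets, at every positive temperature and for arbitrary graphs, degrees and external fields.
Its logarithm is at most a sum over the variable nodes, to which a node whose shortest cycle has length $g$ contributes $O(g\theta^{g/2})$, where $\theta<1$ is the interaction strength.
For non-degenerate models of bounded degree, a lower bound of the same form holds with a smaller base.
The rate $\theta^{g/2}$ is optimal for the Bethe approximation.
It is also optimal among all polynomial-time algorithms, unless counting independent sets in bipartite graphs admits a fully polynomial randomized approximation scheme.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} partition function $Z(G)$ of a graphical model $G$ is a basic quantity in statistical physics, coding theory and probabilistic inference.
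Its Bethe approximation $\ZB(G)$ is exact on trees and is routinely used on graphs with cycles~\cite{yfw}.
Chertkov and Chernyak~\cite{cc} for the binary alphabet, and Mori~\cite{mori} in an explicit form for all finite alphabets, showed that
\begin{equation}
Z(G)=\ZB(G)\Bigl(1+\sum_{\gamma}\mathcal{K}(\gamma)\Bigr)
\label{eq:LC}
\end{equation}
where $\gamma$ runs over the non-empty generalized loops of $G$.
This suggests that the error is governed by the short cycles of $G$.
Turning the suggestion into a guarantee is difficult, and bounds derived from~\eqref{eq:LC} have needed regimes in which the weights $\mathcal{K}(\gamma)$ decay quickly~\cite{chandra}, \cite{mv}.

More is known for attractive (ferromagnetic) models.
Ruozzi~\cite{ruozzi12} proved the inequality $Z(G)\ge\ZB(G)$ conjectured in~\cite{sww}.
On locally tree-like graphs, the Bethe formula is known to be asymptotically exact for the Ising model with fields of one sign~\cite{dm}, and for homogeneous ferromagnetic two-spin and Potts models on regular graphs~\cite{slysun}, \cite{dmss}, \cite{bbc}.
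These proofs identify the relevant fixed point of belief propagation (BP).
With fields of both signs there can be many fixed points and first-order phase transitions.
Approximating $Z(G)$ is then as hard as $\#\mathsf{BIS}$, the problem of counting independent sets in bipartite graphs~\cite{dggj}, \cite{gj}, for which a recent algorithm takes time $\exp(\widetilde O(n^{1/3}))$~\cite{liuyin}.
For a different model, the permanent, optimal bounds in terms of the girth were recently obtained by Dong and Jain~\cite{dongjain}.

This paper bounds the series~\eqref{eq:LC} for attractive models by their shortest cycles.
Let $q$ be the alphabet size and $\theta<1$ the interaction strength ($\theta=\tanh J$ for the Ising model).
Let $g_i$ be the length of a shortest cycle through the variable node $i$.
The main result is
\begin{equation}
0\le\log\frac{Z(G)}{\ZB(G)}\le (q-1)\sum_{i}\epsilon_i\log\frac{13q}{\epsilon_i},
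\qquad \epsilon_i:=\theta^{\lfloor (g_i-1)/2\rfloor}.
\label{eq:main}
\end{equation}
Nothing is assumed about the degrees, the fields, decay of correlations or uniqueness of the fixed point.
In particular, \eqref{eq:main} holds at phase transitions.
It is sharp in three senses.
\begin{itemize}
\item For every non-degenerate model of bounded degree, the error is at least $\sum_i\beta^{g_i}$ for a constant $\beta>0$.
\item The rate $\theta^{g/2}$ cannot be improved for the Bethe approximation.
\item No polynomial-time algorithm achieves a better rate, unless $\#\mathsf{BIS}$ has a fully polynomial randomized approximation scheme (FPRAS).
\end{itemize}
On sparse random graphs with $N$ vertices, \eqref{eq:main} gives the error $O(N^{1-\delta})$ at every positive temperature, even if the weights are chosen after the graph is seen.

The proof does not expand~\eqref{eq:LC}.
It uses Vontobel's description of $\ZB$ by graph covers~\cite{vontobel}, and shows that Ruozzi's inequality between a graph and its covers is nearly an equality.
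Under Gaussian tilts of the fields, the partition function of $G$ solves a backward heat equation.
The $M$-th root of the partition function of an $M$-cover satisfies the corresponding inequality, up to a second derivative in one fixed direction.
We remove this defect by smoothing in that direction with a growing variance.
The tilts are those of Eldan's stochastic localization, which has been used for mean-field bounds~\cite{eldan}, and the comparison resembles vanishing viscosity estimates~\cite{cl}.

Sections~\ref{sec:factor} and~\ref{sec:bethe} collect definitions and known results.
In Section~\ref{sec:upper}, the bound~\eqref{eq:main} is proved and applied to marginal distributions.
The lower bound is given in Section~\ref{sec:lower}, and the optimality of the rate in Section~\ref{sec:opt}.
Section~\ref{sec:ex} treats random graphs, independent sets and the Potts model.

\section{Factor graph and preliminaries}\label{sec:factor}
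A factor graph $G$ has variable nodes $V=\{1,\dots,N\}$, factor nodes $F$ and edges $E\subseteq V\times F$.
Neighborhoods are written $\partial i$ and $\partial a$, and $d_i:=|\partial i|$.
The alphabet is $\cX=\{0,1,\dots,q-1\}$ with $q\ge2$, and $Q:=q-1$.
Each $i\in V$ carries a function $h_i$ on $\cX$, called its field, and each $a\in F$ carries a function $f_a$ on $\cX^{\partial a}$.
These functions are positive unless otherwise stated.
Put
\begin{equation*}
w_G(\bm x):=\prod_{a\in F}f_a(\bm x_{\partial a})\prod_{i\in V}h_i(x_i),\qquad
Z(G):=\sum_{\bm x\in\cX^N}w_G(\bm x).
\end{equation*}
The Gibbs measure is $w_G/Z(G)$.

The \emph{length} of a path or a cycle is the number of factor nodes on it, and distances are measured accordingly.
For a pairwise model on a simple graph, this is the usual length.
Let $g_i\in\{2,3,\dots,\infty\}$ be the length of a shortest cycle through $i\in V$.

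\begin{definition}[Attractive model]
A non-negative function $\psi$ on $\cX^n$ is log-supermodular if $\psi(\bm x\vee\bm y)\psi(\bm x\wedge\bm y)\ge\psi(\bm x)\psi(\bm y)$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum.
A factor graph is \emph{attractive} if every $f_a$ is log-supermodular.
It has \emph{strength} $\theta\in(0,1)$ if $\max f_a/\min f_a\le(1+\theta)/(1-\theta)$ for all $a\in F$.
\end{definition}

Neither condition involves the fields.
Functions of one variable are log-supermodular, and the property is preserved by products and by summing out variables~\cite{ad}.

\begin{lemma}[FKG inequality~\cite{fkg}]\label{lem:fkg}
Under a log-supermodular probability distribution on $\cX^n$, any two non-decreasing functions have non-negative covariance.
\end{lemma}

\begin{lemma}[\cite{ruozzi12}]\label{lem:2k}
Let $\psi$ be log-supermodular on $(\cX^n)^M$, and let $\psi_1,\dots,\psi_M$ be non-negative on $\cX^n$.
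For $\bm x^1,\dots,\bm x^M\in\cX^n$, let $\bm z^m$ be their componentwise $m$-th largest.
If $\psi(\bm x^1,\dots,\bm x^M)\le\prod_m\psi_m(\bm z^m)$ always holds, then $\sum\psi\le\prod_m\sum\psi_m$.
\end{lemma}
Lemma~\ref{lem:2k} is stated in~\cite{ruozzi12} for $q=2$.
The general case follows by encoding $x\in\cX$ as $(\mathbb{I}\{x\ge s\})_{1\le s\le Q}$ and extending all functions by zero.

The strength enters only through the following standard fact.

\begin{lemma}[Influence of one variable on a tree]\label{lem:path}
Consider a tree factor graph of strength $\theta$ whose fields are non-negative and not identically zero.
Let $i$ and $j$ be variable nodes at distance $r$.
Fixing $X_j$ to two different values gives laws of $X_i$ within total variation distance $\theta^r$.
\end{lemma}
\begin{IEEEproof}
Let $\kappa:=(1+\theta)/(1-\theta)$.
The variables on the path from $j$ to $i$ form a Markov chain with $r$ kernels of the form $K(x,z)\propto A(x,z)\mu(z)$.
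Here $\mu\ge0$, and $A$ is a non-zero, non-negative combination of slices of one $f_a$, so that $\max A/\min A\le\kappa$.
Hence the likelihood ratio $L$ of two rows of $K$ lies in an interval $[c,c\kappa^2]$ containing $1$.
By convexity, the total variation distance between the rows is
\begin{equation*}
\bE(L-1)_+\le\frac{(1-c)(c\kappa^2-1)}{c(\kappa^2-1)}\le\frac{\kappa-1}{\kappa+1}=\theta .
\end{equation*}
Each kernel therefore contracts total variation by the factor $\theta$.
\end{IEEEproof}

\section{Bethe approximation and graph covers}\label{sec:bethe}
\begin{definition}[Bethe approximation]
Pseudo-marginals $b$ are distributions $b_i$ on $\cX$ and $b_a$ on $\cX^{\partial a}$ such that $b_i$ is the $i$-th marginal of $b_a$ for all $(i,a)\in E$.
With $H$ the Shannon entropy, define
\begin{equation}
\log\ZB(G):=\max_b\Bigl\{\sum_{a\in F}\bigl(\langle\log f_a\rangle_{b_a}+H(b_a)\bigr)+\sum_{i\in V}\bigl(\langle\log h_i\rangle_{b_i}-(d_i-1)H(b_i)\bigr)\Bigr\}.
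\label{eq:bethe}
\end{equation}
\end{definition}
Since the local functions are positive, every maximizer is an interior fixed point of BP~\cite{yfw}.
Thus~\eqref{eq:LC} holds at a maximizer~\cite{mori}, and bounds on $Z(G)/\ZB(G)$ are bounds on its loop series.

\begin{definition}[Graph cover]
Choose a permutation $\pi_{i,a}$ of $\{1,\dots,M\}$ for each $(i,a)\in E$.
The corresponding $M$-cover $\tG$ has nodes $(i,m)$ and $(a,m)$, carrying $h_i$ and $f_a$.
The node $(a,m)$ is adjacent to $(i,\pi_{i,a}(m))$ for $i\in\partial a$.
\end{definition}

\begin{lemma}[\cite{vontobel}]\label{lem:vontobel}
$\ZB(G)=\limsup_{M\to\infty}\bigl(\bE\,Z(\tG)\bigr)^{1/M}$, where the average is over uniformly random permutations.
\end{lemma}

For attractive $G$, sorting the arguments of the $M$ copies of $f_a$ does not decrease their product.
Lemmas~\ref{lem:2k} and~\ref{lem:vontobel} then give Ruozzi's inequalities
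\begin{equation}
Z(\tG)\le Z(G)^M,\qquad \ZB(G)\le Z(G).
\label{eq:ruozzi}
\end{equation}

\section{Upper bound on the loop series}\label{sec:upper}
In this section, $G$ is attractive of strength $\theta$, and $\tG$ is an arbitrary $M$-cover of $G$.
We fix integers $R_i\ge0$ with $g_i>2R_i$, and put $\epsilon_i:=\theta^{R_i}$ and $\bm\epsilon:=(\epsilon_i)_{i\in V}$.

\subsection{Correlations between copies of a variable}
A variable may lie on no short cycle and still be close to one.
Balls are therefore replaced by trees whose depth adapts to the graph.

\begin{lemma}\label{lem:tree}
For each $i\in V$ there is a subtree $\cT_i$ of $G$ containing $i$, whose variable nodes are divided into interior and boundary nodes, such that
\begin{enumerate}
\item the factor nodes and the interior nodes of $\cT_i$ have all their edges in $\cT_i$;
\item every boundary node $j$ is at distance at least $R_j$ from $i$ in $\cT_i$.
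\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Start with the single node $i$.
Repeatedly examine a variable node $j$ of the current tree that has the smallest depth $r$ among those not yet examined.
If $r\ge R_j$, declare it a boundary node.
Otherwise declare it interior, and add the missing factor nodes of $\partial j$ one at a time, each with all its edges and neighbors.

When $a$ is added, all variable nodes already present have depth at most $r+1$.
If $a$ had such a neighbor other than $j$, there would be a cycle through $j$ of length at most $1+r+(r+1)\le2R_j$, contradicting $g_j>2R_j$.
Hence the subgraph remains a tree.
\end{IEEEproof}

\begin{lemma}\label{lem:cross}
Replace the fields of $\tG$ by arbitrary non-negative functions, none identically zero.
Under the resulting Gibbs measure, every variable node $(i,m)$ satisfies
\begin{equation*}
\sum_{m'\ne m}\Cov(X_{i,m},X_{i,m'})\le Q\sum_{j\in V}\sum_{m'=1}^M\epsilon_j\Cov(X_{i,m},X_{j,m'}).
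\end{equation*}
\end{lemma}
\begin{IEEEproof}
The preimage of $\cT_i$ in $\tG$ consists of $M$ disjoint copies of $\cT_i$, one through each $(i,m')$.
Fix $m'\ne m$, and let $S$ be the boundary of the copy through $(i,m')$.
For a node $s$ of $\tG$ above $j$, write $\epsilon_s:=\epsilon_j$.

Condition on all variables outside the interior of this copy.
They include $X_{i,m}$.
By Lemma~\ref{lem:tree}, the conditional mean of $X_{i,m'}$ is a function $\Phi(\bm x_S)$ computed on a tree.
By Lemma~\ref{lem:path}, changing one coordinate $x_s$ changes $\Phi$ by at most $Q\epsilon_s$.
Hence $Q\sum_{s\in S}\epsilon_sx_s-\Phi(\bm x_S)$ is non-decreasing.
As in Newman's covariance inequality~\cite{newman}, Lemma~\ref{lem:fkg} gives
\begin{equation*}
\Cov(X_{i,m},X_{i,m'})=\Cov(X_{i,m},\Phi(\bm X_S))\le Q\sum_{s\in S}\epsilon_s\Cov(X_{i,m},X_s).
\end{equation*}
Now sum over $m'\neq m$.
The sets $S$ are disjoint, and all covariances are non-negative by Lemma~\ref{lem:fkg}.
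\end{IEEEproof}

\subsection{A differential inequality}
Let $0\le k\le N$ and $\bm z\in\cX^k$.
For $t\ge0$ and $\bm y\in\mathbb{R}^N$, define
\begin{equation*}
u_{\bm z}(t,\bm y):=\frac1M\log\sum_{\bm x}w_{\tG}(\bm x)
\exp\Bigl\{\sum_{i,m}\Bigl(y_ix_{i,m}-\frac{\epsilon_it}{2}x_{i,m}^2\Bigr)\Bigr\}
\end{equation*}
where the sum is over the configurations of $\tG$ with $x_{i,m}=z_i$ for all $i\le k$ and all $m$.
With $\xi$ a standard Gaussian variable, let
\begin{equation*}
v_{\bm z}(t,\bm y):=\bE\,u_{\bm z}\bigl(t,\bm y+\sqrt{1+Qt}\;\xi\bm\epsilon\bigr).
\end{equation*}
We write $\nabla_i$ for the derivative in $y_i$.

\begin{lemma}\label{lem:pde}
The function $v=v_{\bm z}$ satisfies
\begin{equation*}
2\frac{\partial v}{\partial t}+\sum_{i\in V}\epsilon_i\bigl(\nabla_i^2v+(\nabla_iv)^2\bigr)\le\frac{Q^2}{1+Qt}\sum_{i>k}\epsilon_i .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $u:=u_{\bm z}$ and $D:=\sum_i\epsilon_i\nabla_i$.
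With $\langle\cdot\rangle$ the Gibbs average corresponding to $u$, we have
\begin{equation*}
2\frac{\partial u}{\partial t}=-\frac1M\sum_{i,m}\epsilon_i\langle X_{i,m}^2\rangle,\quad
\nabla_iu=\frac1M\sum_m\langle X_{i,m}\rangle,\quad
\nabla_i\nabla_ju=\frac1M\sum_{m,m'}\Cov(X_{i,m},X_{j,m'}).
\end{equation*}
Since $(\nabla_iu)^2\le\frac1M\sum_m\langle X_{i,m}\rangle^2$, Lemma~\ref{lem:cross} gives
\begin{equation}
2\frac{\partial u}{\partial t}+\sum_i\epsilon_i\bigl(\nabla_i^2u+(\nabla_iu)^2\bigr)
\le\frac1M\sum_i\epsilon_i\sum_{m\ne m'}\Cov(X_{i,m},X_{i,m'})\le Q\,D^2u .
\label{eq:defect}
\end{equation}

Put $\tau:=1+Qt$, and evaluate the derivatives of $u$ at $(t,\bm y+\sqrt\tau\,\xi\bm\epsilon)$.
Let $s_i$ be the standard deviation of $\nabla_iu$ with respect to $\xi$.
Then $(\nabla_iv)^2=\bE(\nabla_iu)^2-s_i^2$.
Gaussian integration by parts and the Cauchy--Schwarz inequality give
\begin{equation*}
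2\frac{\partial v}{\partial t}=2\,\bE\frac{\partial u}{\partial t}+Q\,\bE D^2u,\qquad
\bE D^2u=\frac{\bE[\xi\,Du]}{\sqrt\tau}\le\frac1{\sqrt\tau}\sum_i\epsilon_is_i .
\end{equation*}
Averaging~\eqref{eq:defect}, the left-hand side in the lemma is therefore at most
\begin{equation*}
2Q\,\bE D^2u-\sum_i\epsilon_is_i^2\le\sum_i\epsilon_i\Bigl(\frac{2Qs_i}{\sqrt\tau}-s_i^2\Bigr).
\end{equation*}
Each bracket is at most $Q^2/\tau$.
For $i\le k$ the bracket vanishes, because $\nabla_iu=z_i$ is constant.
\end{IEEEproof}

\begin{remark}
For $M=1$ the left-hand side of~\eqref{eq:defect} is zero.
For $M>1$ the term $D^2u$ has no useful pointwise bound, since it becomes very large at a first-order transition.
Smoothing bounds it linearly in the $s_i$, while the gradient term yields a quadratic gain in the same quantities.
For this reason the phase diagram is not needed.
\end{remark}

\subsection{Comparison of a graph with its covers}
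\begin{theorem}[Upper bound]\label{thm:upper}
Let $G$ be attractive of strength $\theta$, and define
\begin{equation*}
\Lambda(G):=(q-1)\sum_{i:\,g_i<\infty}\epsilon_i\log\frac{13q}{\epsilon_i},\qquad
\epsilon_i:=\theta^{\lfloor(g_i-1)/2\rfloor}.
\end{equation*}
Then every $M$-cover $\tG$ satisfies
\begin{equation*}
0\le\log Z(G)-\frac1M\log Z(\tG)\le\Lambda(G).
\end{equation*}
Consequently, $0\le\log(Z(G)/\ZB(G))\le\Lambda(G)$.
\end{theorem}
\begin{IEEEproof}
By~\eqref{eq:ruozzi} and Lemma~\ref{lem:vontobel}, only the upper bound for covers has to be proved.
We prove it for any integers $R_i$ with $g_i>2R_i$, with the sum taken over all $i$.
One then takes $R_i=\lfloor(g_i-1)/2\rfloor$ if $g_i<\infty$, and lets $R_i\to\infty$ otherwise.

Let $T_i:=8/\epsilon_i^2$, and number the variables so that $0=:T_0<T_1\le\dots\le T_N$.
Let $B_1,\dots,B_N$ be independent Brownian motions with $\Var\,B_i(t)=\epsilon_it$.
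Let $\hat x_i$ be the symbol of $\cX$ nearest to $B_i(T_i)/(\epsilon_iT_i)$.
Define
\begin{equation*}
A_k:=\bE\exp v_{(\hat x_1,\dots,\hat x_k)}(T_k,\bm B(T_k)),\qquad 0\le k\le N.
\end{equation*}

First, we compare $A_{k+1}$ with $A_k$.
Condition on the paths up to time $T_k$, which determine $\bm z:=(\hat x_1,\dots,\hat x_k)$, and put $v:=v_{\bm z}$.
The derivatives of $v$ are bounded, so for $t\ge T_k$ we may differentiate under the conditional expectation:
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\bE\,e^{v(t,\bm B(t))}
=\bE\Bigl[\Bigl(\frac{\partial v}{\partial t}+\frac12\sum_i\epsilon_i\bigl(\nabla_i^2v+(\nabla_iv)^2\bigr)\Bigr)e^{v}\Bigr]
\le\frac{Q^2\sum_{i>k}\epsilon_i}{2(1+Qt)}\,\bE\,e^{v(t,\bm B(t))}.
\end{equation*}
The inequality is Lemma~\ref{lem:pde}.
Fixing one more variable only removes terms from the sum defining $u_{\bm z}$, so $v_{(\bm z,z')}\le v_{\bm z}$ for every $z'\in\cX$.
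Hence
\begin{equation*}
A_{k+1}\le A_k\Bigl(\frac{1+QT_{k+1}}{1+QT_k}\Bigr)^{\frac Q2\sum_{i>k}\epsilon_i},
\qquad\text{and so}\qquad
A_N\le A_0\prod_{i\in V}(1+QT_i)^{Q\epsilon_i/2}.
\end{equation*}

Second, we bound $A_0$.
Since $0\le\nabla_iu\le Q$ and $\bE\max\{\xi,0\}\le0.4$,
\begin{equation*}
\log A_0\le\frac1M\log Z(\tG)+0.4\,Q\sum_i\epsilon_i .
\end{equation*}

Third, we evaluate $A_N$.
For $\bm z\in\cX^N$ only one configuration of $\tG$ remains, and its weight is $w_G(\bm z)^M$.
Thus $v_{\bm z}(t,\bm y)=\log w_G(\bm z)+\sum_i(y_iz_i-\epsilon_itz_i^2/2)$.
By the Cameron--Martin formula,
\begin{equation*}
A_N=\sum_{\bm z\in\cX^N}w_G(\bm z)\prod_{i\in V}\bP_{z_i}(\hat x_i=z_i)
\end{equation*}
where $B_i$ has drift $\epsilon_iz_i$ under $\bP_{z_i}$.
Moreover,
\begin{equation*}
\bP_{z_i}(\hat x_i\ne z_i)\le\bP\bigl(|\xi|\ge\sqrt{\epsilon_iT_i}/2\bigr)\le e^{-\epsilon_iT_i/8}=e^{-1/\epsilon_i}.
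\end{equation*}
Since $-\log(1-e^{-1/\epsilon})\le1/(e^{1/\epsilon}-1)\le\epsilon$, we get $\log A_N\ge\log Z(G)-\sum_i\epsilon_i$.

Combining the three steps and using $1+QT_i\le9Q/\epsilon_i^2$,
\begin{equation*}
\log Z(G)-\frac1M\log Z(\tG)\le Q\sum_i\epsilon_i\Bigl(1.4+\log\frac{3\sqrt Q}{\epsilon_i}\Bigr).
\end{equation*}
The theorem follows because $3e^{1.4}<13$.
\end{IEEEproof}

The function $\epsilon\log(13q/\epsilon)$ increases on $(0,1]$, which gives a bound in terms of the girth.

\begin{corollary}\label{cor:girth}
If $G$ is attractive of strength $\theta$ and has no cycle of length at most $2R$, then
\begin{equation*}
0\le\log\frac{Z(G)}{\ZB(G)}\le(q-1)N\theta^R\log\frac{13q}{\theta^R}.
\end{equation*}
\end{corollary}

\subsection{Marginal distributions}
The maximizer of~\eqref{eq:bethe} need not approximate the marginals at a first-order transition.
The low-temperature Ising model with zero field is an example.
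Such fields are exceptional in the following sense.

\begin{corollary}\label{cor:marg}
Let $G$ be attractive of strength $\theta$, and let $G_t$ be obtained by multiplying each $h_i(x)$ by $e^{tx}$.
Let $p_i^t$ be the marginals of its Gibbs measure, and let $b^t$ be any measurable choice of maximizers of~\eqref{eq:bethe} for $G_t$.
Then
\begin{equation*}
\int_0^1\frac1N\sum_{i\in V}\|b_i^t-p_i^t\|_{\mathrm{TV}}\,\mathrm dt\le\sqrt{\frac{8(q-1)\Lambda(G)}{N}}.
\end{equation*}
\end{corollary}
\begin{IEEEproof}
Fix $t$ and $\delta>0$.
Let $Y(\bm x):=\sum_i\sum_{s=1}^Q\pm\mathbb{I}\{x_i\ge s\}$, where each sign is that of $b_i^t(X_i\ge s)-p_i^t(X_i\ge s)$.
Then $\sum_i\|b_i^t-p_i^t\|_{\mathrm{TV}}\le\langle Y\rangle_{b^t}-\langle Y\rangle_{p^t}$.

Let $G'$ be $G_t$ with the additional weight $e^{\delta Y}$, and let $p'$ be its Gibbs measure.
It differs from $G$ only in the fields.
By~\eqref{eq:bethe}, \eqref{eq:ruozzi} and convexity of $\log Z$ in $\delta$,
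\begin{equation*}
\log\ZB(G_t)+\delta\langle Y\rangle_{b^t}\le\log\ZB(G')\le\log Z(G')\le\log Z(G_t)+\delta\langle Y\rangle_{p'}.
\end{equation*}
Theorem~\ref{thm:upper} gives $\langle Y\rangle_{b^t}\le\langle Y\rangle_{p'}+\Lambda(G)/\delta$.

The functions $\sum_ix_i\pm Y$ are non-decreasing.
By Lemma~\ref{lem:fkg}, the probabilities of $\{X_i\ge s\}$ under $p'$ and under $p^t$ both lie between those under $p^{t-\delta}$ and $p^{t+\delta}$.
The difference of the latter two has integral at most $2\delta$ over $t\in\mathbb R$.
Hence the integral in the statement is at most $2\delta Q+\Lambda(G)/(N\delta)$, and we optimize $\delta$.
\end{IEEEproof}

\section{Lower bound on the loop series}\label{sec:lower}
Short cycles also force an error, provided that the interactions are non-degenerate and the fields do not freeze the variables.
Let $\bm e_i$ denote the $i$-th unit vector.

\begin{theorem}[Lower bound]\label{thm:lower}
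Let $q,\Delta\ge2$, $\kappa>1$ and $\eta\in(0,1]$.
There is $\beta>0$, depending only on these constants, with the following property.
Suppose that $G$ is attractive, all its nodes have degree at most $\Delta$, all $f_a$ and $h_i$ take values in $[1,\kappa]$, and
\begin{equation*}
f_a(\bm0)f_a(\bm e_i+\bm e_j)\ge(1+\eta)f_a(\bm e_i)f_a(\bm e_j)
\end{equation*}
for all $a\in F$ and distinct $i,j\in\partial a$.
Then
\begin{equation*}
\log\frac{Z(G)}{\ZB(G)}\ge\sum_{i\in V}\beta^{g_i}.
\end{equation*}
\end{theorem}
The proof is given in Appendix~\ref{apx:lower}.
It uses 2-covers, in the manner of Csikv\'ari~\cite{csikvari}.
For homogeneous models on regular graphs, it was shown in~\cite{bbc} that linearly many cycles of bounded length force a linear error.

For the models in Theorem~\ref{thm:lower}, the error thus lies between $\sum_i\beta^{g_i}$ and a constant times $\sum_ig_i\theta^{g_i/2}$.
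The two bases differ, and we do not determine the order of the error for an individual model more precisely.

\section{Optimality of the rate}\label{sec:opt}
In this section $q=2$, and every factor is the Ising interaction, equal to $1+\theta$ on equal arguments and $1-\theta$ otherwise.
Consider a path of length $R+1$ with trivial fields, and let $\rho:=\theta^{R+1}$.
Summing out its $R$ inner variables gives $2^R(1+\rho)$ if the two ends agree, and $2^R(1-\rho)$ if they do not.

\begin{example}
Let $R\ge1$ be such that $\rho\le1/2$.
Join two variables by $k:=\lfloor1/\rho\rfloor$ disjoint paths of length $R+1$, with trivial fields.
All cycles have length $2R+2$, and $N=2+kR$.

Passing along a path multiplies the absolute log-odds of a BP message by at most $\rho$.
Since $(k-1)\rho<1$, the uniform messages form the only fixed point, and $\ZB=2^N$.
Hence
\begin{equation*}
\frac{Z}{\ZB}=\frac{(1+\rho)^k+(1-\rho)^k}2\ge1+\binom k2\rho^2\ge\frac{10}9 .
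\end{equation*}
The error is therefore at least a constant times $N\theta^{R+1}/R$.
For fixed $\theta$, Corollary~\ref{cor:girth} is tight up to a factor $O(R^2)$.
\end{example}

For attractive binary pairwise models of fixed strength, $\log\ZB$ can be computed within an additive error $\zeta$ in time polynomial in the input size and $1/\zeta$~\cite{wj}.
Thus, for $R=O(\log N)$, the accuracy of Corollary~\ref{cor:girth} is achieved in polynomial time.
The next theorem shows that no other method has a better exponent unless $\#\mathsf{BIS}$ is easy.

\begin{theorem}\label{thm:hard}
Fix a rational $\theta\in(0,1)$ and $\alpha>0$.
Suppose that a randomized polynomial-time algorithm is given $R$ and an Ising model of strength $\theta$, with rational fields and no cycle of length at most $2R$.
Suppose that it estimates $\log Z$ within $N\theta^{(1+\alpha)R}$ with probability at least $3/4$.
Then $\#\mathsf{BIS}$ has an FPRAS.
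\end{theorem}
\begin{IEEEproof}
Take a bipartite graph with $n$ vertices, $m$ edges and $I$ independent sets, and an accuracy $\zeta\in(0,1)$.
Encode membership in a set by $x_i=1$ on the left side and by $x_j=0$ on the right side.
An edge $(i,j)$ is then violated exactly when $(x_i,x_j)=(1,0)$.

Replace each edge by $k:=\lceil(n+1/\zeta)/\rho\rceil$ disjoint paths of length $R+1$.
For each edge, multiply the fields by $r^{x_j-x_i}$, where $r:=((1+\rho)/(1-\rho))^k\ge e^{2k\rho}$.
After the inner variables are summed out, the edge has weight $(2^R(1+\rho))^k$ if it is not violated, and $r^{-2}$ times this if it is.
Since $2^nr^{-2}\le\zeta$,
\begin{equation*}
I\le\frac{Z}{(2^R(1+\rho))^{km}}\le I+\zeta .
\end{equation*}

The model has no cycle of length at most $2R$, and $N=n+Rkm\le\mathrm{poly}(n,1/\zeta)\,R\,\theta^{-R}$.
Some $R=O(\log(n/\zeta))$ therefore makes $N\theta^{(1+\alpha)R}\le\zeta$, and the model then has polynomial size.
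The assumed algorithm gives $\log I$ within $2\zeta$.
\end{IEEEproof}

\section{Random graphs, independent sets and the Potts model}\label{sec:ex}
\begin{example}[Sparse random graphs]
In the Erd\H os--R\'enyi graph with edge probability $c/N$, where $c>1$, the expected number of vertices with $g_i=\ell$ is at most $\min\{N,c^\ell\}$.
This is at most $N^{1-\delta}c^{\delta\ell}$ for $\delta\in[0,1]$.
Hence $\bE\,\Lambda(G)=O(N^{1-\delta})$ whenever $c^\delta\sqrt\theta<1$.
By Markov's inequality, for every
\begin{equation*}
\delta<\min\Bigl\{1,\frac{\log(1/\theta)}{2\log c}\Bigr\}
\end{equation*}
the Bethe error is $O(N^{1-\delta})$ with high probability.
This holds simultaneously for all attractive pairwise models of strength $\theta$ on the graph.
\end{example}

\begin{example}[Independent sets]
Take a bipartite graph with sides $V$ and $F$, and a fugacity $\lambda>0$.
Summing out the side $F$ expresses the hard-core partition function as $Z(G)$ with
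\begin{equation*}
h_i(x)=\lambda^x,\qquad f_a(\bm x_{\partial a})=1+\lambda\,\mathbb{I}\{\bm x_{\partial a}=\bm0\}.
\end{equation*}
This model is attractive of strength $\lambda/(2+\lambda)$.
For $\lambda=1$ and ordinary girth greater than $4R$, the Bethe approximation gives the logarithm of the number of independent sets within $|V|\,3^{-R}\log(26\cdot3^R)$.
No bound on the degrees is needed.
\end{example}

The ferromagnetic Potts model has $f_a(x,y)=1+\omega\,\mathbb{I}\{x=y\}$ with $\omega>0$, and $h_i\equiv1$.
It is not attractive for $q\ge3$, but it is close to an attractive binary model found by Bencs, Borb\'enyi and Csikv\'ari~\cite{bbc}.
Their comparison has an error of order $N/g$ for girth $g$.
In Appendix~\ref{apx:potts}, this error is made exponentially small.

\begin{corollary}\label{cor:potts}
Let $G$ be the Potts model on a simple graph with $N$ vertices, and let $\nu:=\omega/(1+\omega)$.
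If $R\ge1$ and deleting $L$ edges leaves no cycle of length at most $2R$, then
\begin{equation*}
0\le\log\frac{Z(G)}{\ZB(G)}\le L\log(1+\omega)+2N\nu^{R/2}\log q+N\nu^R\log\frac{26}{\nu^R}.
\end{equation*}
\end{corollary}

\begin{remark}
Exponential decay requires $\theta<1$.
A single cycle of equality constraints has $Z/\ZB=q$ regardless of its length.
\end{remark}

\appendices

\section{Proof of Theorem~\ref{thm:lower}}\label{apx:lower}
Let $K:=q\kappa^{\Delta+1}$.
Fix $\ell\ge2$, let $L_\ell:=|\{i:g_i\le\ell\}|$, and put $\alpha:=(\eta/K^2)^\ell$.

\emph{One cycle.}
Let $i_0,a_1,i_1,\dots,i_{n-1},a_n$ be a shortest cycle through $i_0$, with $n\le\ell$.
Let $W$ be its set of variable nodes.
Let $U$ be the set of other variable nodes that share a factor with $W$, so that $|U|\le\ell\Delta^2$.

Detach $a_n$ from $i_0$ and attach it to a new variable $i_n$.
Then $i_0,\dots,i_n$ is a shortest path from $i_0$ to $i_n$.
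Hence every factor meets this path in at most two variables, and if in two, they are consecutive.
Fix the variables of $U$ to $0$.
The local functions that meet $W$ can then be grouped as $\prod_{s=1}^nA_s(x_{i_{s-1}},x_{i_s})$, where $A_s$ contains the field of $i_{s-1}$ and only factors adjacent to $i_{s-1}$.

The matrices $A_s$ have entries in $[1,\kappa^{\Delta+1}]$.
All their $2\times2$ minors are non-negative, and the minor on the symbols $\{0,1\}$ is at least $\eta$.
Let $T:=A_1\cdots A_n$, so that $\tr\,T\le K^n$.
The Cauchy--Binet formula gives
\begin{equation}
(\tr\,T)^2-\tr(T^2)=2\sum_{y<z}(T_{yy}T_{zz}-T_{yz}T_{zy})\ge2\eta^n\ge\alpha(\tr\,T)^2 .
\label{eq:gap}
\end{equation}
In $G$, summing these local functions over $W$ gives $\tr\,T$.
In a 2-cover that swaps the two sheets on the edge $(i_0,a_n)$, with both copies of $U$ fixed to $0$, the corresponding sum is $\tr(T^2)$.

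\emph{Many cycles.}
At most $\Delta^{4\ell}$ variable nodes lie within distance $\ell+1$ of a given one.
We can thus choose $J\ge L_\ell\Delta^{-4\ell}$ nodes with $g_i\le\ell$ at mutual distances at least $\ell+2$.
The resulting sets $W_1,\dots,W_J$ are disjoint, and no factor meets two of them.
Let $U_1,\dots,U_J$ be the corresponding sets $U$.
Let $\tG$ be the 2-cover that swaps the sheets on the chosen edge of each of these cycles, and nowhere else.

For assignments $\bm x,\bm x'$ outside $\bigcup_jW_j$, let $\phi(\bm x)$ and $\psi(\bm x,\bm x')$ be the sums of $w_G$ and $w_{\tG}$ over the remaining variables.
They factorize as
\begin{equation*}
\phi(\bm x)=w_0(\bm x)\prod_j\phi_j(\bm x),\qquad
\psi(\bm x,\bm x')=w_0(\bm x)w_0(\bm x')\prod_j\psi_j(\bm x,\bm x')
\end{equation*}
where $w_0$ collects the local functions that meet no $W_j$.
Lemma~\ref{lem:2k}, applied to the variables of $W_j$, gives
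$\psi_j(\bm x,\bm x')\le\phi_j(\bm x\vee\bm x')\phi_j(\bm x\wedge\bm x')$.

Let $\chi_j(\bm x,\bm x')$ be the indicator that both $\bm x$ and $\bm x'$ vanish on $U_j$.
When $\chi_j=1$, \eqref{eq:gap} improves the last inequality by the factor $1-\alpha\le e^{-\alpha}$.
Therefore
\begin{equation*}
\psi(\bm x,\bm x')\,e^{\alpha\sum_j\chi_j(\bm x,\bm x')}\le\phi(\bm x\vee\bm x')\,\phi(\bm x\wedge\bm x').
\end{equation*}
The left-hand side is log-supermodular, because $\psi$ and each $e^{\alpha\chi_j}$ are.

Under the Gibbs measure of $\tG$, each variable equals $0$ with conditional probability at least $1/K$ given the others.
Lemma~\ref{lem:2k} and Jensen's inequality now yield
\begin{equation*}
Z(G)^2\ge Z(\tG)\,\bigl\langle e^{\alpha\sum_j\chi_j}\bigr\rangle_{\tG}\ge Z(\tG)\exp\bigl\{\alpha JK^{-2\ell\Delta^2}\bigr\}.
\end{equation*}
Copying pseudo-marginals to both sheets shows that $\ZB(\tG)\ge\ZB(G)^2$.
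By~\eqref{eq:ruozzi} applied to $\tG$, we get $Z(\tG)\ge\ZB(G)^2$.
Hence
\begin{equation*}
\log\frac{Z(G)}{\ZB(G)}\ge\frac12(2\beta)^\ell L_\ell,\qquad
\beta:=\frac{\eta}{2K^{2+2\Delta^2}\Delta^4}.
\end{equation*}
Averaging over $\ell\ge2$ with the weights $2^{1-\ell}$ gives the lower bound $\sum_\ell\beta^\ell L_\ell\ge\sum_i\beta^{g_i}$.
\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:potts}}\label{apx:potts}
The inequality $Z(G)\ge\ZB(G)$ for the Potts model is proved in~\cite{ruozzi13}.
Deleting an edge lowers $\log Z$ by at most $\log(1+\omega)$.
It does not increase $\ZB$, as is seen by giving that edge a product pseudo-marginal.
We may therefore assume $L=0$.

Following~\cite{bbc}, let $G^\circ$ be the binary model on the same graph with
\begin{equation*}
h^\circ(x)=(q-1)^x,\qquad f^\circ(x,y)=1+\omega(q-1)^{-x}\,\mathbb{I}\{x=y\}.
\end{equation*}
It is attractive of strength $\nu$.

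First, $\ZB(G)\ge\ZB(G^\circ)$.
To see this, identify the binary symbol $1$ with the set of non-zero colors.
Split $b_i(1)$ equally among these colors, and split each $b_a(x,y)$ among the corresponding pairs of colors in proportion to $f_a$.
The sum of $f_a$ over those pairs is $f^\circ(x,y)h^\circ(x)h^\circ(y)$.
The new pseudo-marginals are consistent, and they have the same value in~\eqref{eq:bethe}.

Next, expand both partition functions over sets $A$ of open edges:
\begin{equation*}
Z(G)=\sum_A\omega^{|A|}\prod_Cq,\qquad
Z(G^\circ)=\sum_A\omega^{|A|}\prod_C\bigl(1+(q-1)^{v(C)-e(C)}\bigr).
\end{equation*}
Here $C$ runs over the components of $A$, with $v(C)$ vertices and $e(C)$ edges.
A tree component contributes $q$ to both products, and any other component contributes at least $1$ to the second.
Let $c(A)$ be the number of components that contain a cycle.
By Jensen's inequality,
\begin{equation*}
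\log Z(G)-\log Z(G^\circ)\le\bE\,c(A)\cdot\log q
\end{equation*}
where $A$ is drawn with the weights in the expansion of $Z(G)$.
Under this law, each edge is open with conditional probability at most $\nu$ given the others.

Let $s:=\nu^{-R/2}$.
At most $N/s$ components have $s$ or more vertices.
Suppose that a vertex $i$ lies on an open cycle in a smaller component.
The first $R$ edges of the cycle form an open path $P$ from $i$ to a vertex $j$, and the following event $\mathcal{E}_P$ occurs:
$i$ and $j$ are connected in $A\setminus P$, and the component of $i$ in $A\cup P$ has fewer than $s$ vertices.

The event $\mathcal{E}_P$ does not depend on the edges of $P$, so $\bP(P\text{ is open},\,\mathcal{E}_P)\le\nu^R\,\bP(\mathcal{E}_P)$.
Distinct paths of length $R$ from $i$ have distinct endpoints, since the girth exceeds $2R$.
On $\mathcal{E}_P$, the endpoint belongs to the component of $i$ in $A$, which has fewer than $s$ vertices.
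Hence $\sum_P\bP(\mathcal{E}_P)\le s$, and
\begin{equation*}
\bE\,c(A)\le\frac Ns+Ns\nu^R=2N\nu^{R/2}.
\end{equation*}
Applying Corollary~\ref{cor:girth} to $G^\circ$ completes the proof.
\hfill\IEEEQED

\end{document}
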